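\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand\CC{\mathbb{C}}

\begin{document}

\title[Eigenvalue estimates of Toeplitz operators]{Eigenvalue estimates of Toeplitz operators on Bergman spaces by the min--max principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\mu$ be a compact Toeplitz operator, induced by a positive measure $\mu$, on a weighted Bergman space of a planar domain. El-Fallah and El Ibbaoui proved that, for regular rates of at most polynomial decay, the eigenvalues of $T_\mu$ decay like the rearranged averages of $\mu$ over a lattice of discs. We give a short proof of this theorem in its full generality. It uses the Schwarz lemma and the min--max principle, and bounds each eigenvalue from above and from below.
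\end{abstract}

\maketitle

\section{Introduction}

Many estimates for the singular values of composition, Hankel and integration operators are obtained by reduction to a positive Toeplitz operator. One therefore wants to read the size of the eigenvalues of such an operator from its symbol.

Let $\omega$ be a positive continuous function on a domain $\Omega\subset\CC$, and write $A$ for area measure. The Bergman space $\cA^2_\omega$ consists of the holomorphic functions $f$ on $\Omega$ with
$$
\|f\|^2=\int_\Omega|f|^2\omega^2\,dA<\infty .
$$
Let $K$ be its reproducing kernel. A positive Borel measure $\mu$ on $\Omega$ induces the Toeplitz operator
$$
T_\mu f(z)=\int_\Omega f(\zeta)K(z,\zeta)\,\omega^2(\zeta)\,d\mu(\zeta).
$$
We work with the weights $\omega\in\cW$ and the lattices of discs $(R_j)\in\cL_\omega$ of \cite{EMMN,EE}, which are recalled in Section \ref{Pre}. This setting includes the standard Bergman and Fock spaces. When $T_\mu$ is compact, $(\lambda_n(T_\mu))_{n\geq1}$ denotes its eigenvalues in decreasing order, and $(a_n(\mu))_{n\geq1}$ denotes the decreasing rearrangement of the averages $\mu(R_j)/A(R_j)$.

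For the standard spaces on the disc, Luecking \cite{Lue} showed that $T_\mu$ belongs to the Schatten class $\mathcal S_p$ exactly when the averages belong to $\ell^p$. Lin and Rochberg \cite{LR} studied weights of exponential type, and El-Fallah, Mahzouli, Marrhich and Naqos \cite{EMMN} described logarithmic decay of the eigenvalues. Our subject is the main theorem of El-Fallah and El Ibbaoui \cite[Theorem A]{EE}.

\begin{thmA}
Let $\omega\in\cW$, $(R_j)\in\cL_\omega$, and let $\mu$ be a positive Borel measure on $\Omega$ for which $T_\mu$ is compact on $\cA^2_\omega$. Assume that $\rho:[1,\infty)\to(0,\infty)$ is increasing and that $\rho(x)/x^\beta$ is decreasing for some $\beta>0$. Then
\begin{itemize}
\item[(i)] $\lambda_n(T_\mu)=O(1/\rho(n))\iff a_n(\mu)=O(1/\rho(n))$;
\item[(ii)] $\lambda_n(T_\mu)\asymp1/\rho(n)\iff a_n(\mu)\asymp1/\rho(n)$.
\end{itemize}
\end{thmA}

The proof in \cite{EE} has four stages. The trace of $h(T_\mu)$ is first estimated for concave $h$, using Jensen's inequality, Rotfel'd's trace inequality and a local Schatten norm bound taken from \cite{LR}. These estimates, applied with two exponents to truncations of $\mu$, compare $\sum_{j\leq n}\lambda_j(T_\mu)^p$ with $\sum_{j\leq n}a_j(\mu)^p$. A majorization theorem extends the comparison to other functions, and a Tauberian lemma recovers the individual terms. Chen, Ouyang and Tang \cite{COT} recently proved a version for domains with bounded intrinsic geometry in several variables, also through trace and partial sum inequalities.

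We replace these four stages by a direct estimate of each eigenvalue.

\begin{thmB}
Let $\omega\in\cW$ and $(R_j)\in\cL_\omega$. There are an integer $M\geq1$ and positive constants $C$ and $C_s$ $(s>0)$ such that, for every positive Borel measure $\mu$ with $T_\mu$ compact and every $n\geq1$,
\begin{align}
\lambda_n(T_\mu)&\leq C_s\max_{1\leq j\leq n}\,(j/n)^s\,a_j(\mu),\label{upper}\\
a_n(\mu)&\leq C\,\lambda_{\lceil n/M\rceil}(T_\mu).\label{lower}
\end{align}
\end{thmB}

Both bounds come from one inequality, Lemma \ref{key}. For \eqref{upper}, we impose about $\frac12\sqrt{n/j}$ zeros at the center of the disc with the $j$-th largest average. For \eqref{lower}, we observe that one of the $n$ normalized kernels attached to the $n$ largest averages is almost orthogonal to the first $\lceil n/M\rceil-1$ eigenfunctions. A single test function is then enough.

The ingredients have precedents. The mean value inequality is applied to the quotient of a function by a kernel in \cite[Lemma 2.4]{EE}. Bounding singular values by prescribing zeros is a classical method; see \cite{Par,LQR,QS} for Carleson embeddings and composition operators. For one disc or ball, the same mechanism lies behind the local estimates in \cite{LR}, \cite[Lemma 4.3]{EE} and \cite[Lemma 2.14]{COT}. The dimension count used for \eqref{lower} is in the spirit of the density argument of Ramanathan and Steger \cite{RS}, and Liu, Wang and Xia \cite{LWX} use a finite-dimensional trace estimate to bound singular values of Hankel operators from below. What we add is the observation that these devices give Theorem B directly, and that Theorem B is all that Theorem A requires.

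Section \ref{Pre} contains the definitions and the lemma. Theorems B and A are proved in Section \ref{Eig}. Section \ref{Rem}, which is not needed for these proofs, recovers the trace estimates of \cite{EE} and comments on the form of Theorem B.

\medskip
\noindent{\bf Notations.} We write $x_n\lesssim y_n$ when $x_n\leq Cy_n$ with $C$ independent of $n$, and $x_n\asymp y_n$ when also $y_n\lesssim x_n$. Monotonicity is meant in the weak sense. If $R=D(z,r)$ is an open disc, then $tR=D(z,tr)$.

\section{Preliminaries}\label{Pre}

\subsection{Compact operators}
For a positive compact operator $T$ on a Hilbert space, the min--max principle states that
\begin{equation}\label{minmax}
\lambda_n(T)=\min_{\operatorname{codim}F<n}\ \sup_{f\in F,\ \|f\|\leq1}\langle Tf,f\rangle ,
\end{equation}
where $F$ runs over closed subspaces. We apply it to $T_\mu$, whose quadratic form is
\begin{equation}\label{form}
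\langle T_\mu f,f\rangle=\int_\Omega|f|^2\omega^2\,d\mu .
\end{equation}
(This standard identity is immediate for finite combinations of kernels. For bounded $T_\mu$, Fatou's lemma then shows that $\cA^2_\omega$ embeds boundedly in $L^2(\omega^2d\mu)$, and the identity extends by density.)

\subsection{Weighted Bergman spaces}
Put $K_z=K(\cdot,z)$ and $\tau(z)=1/(\omega(z)\|K_z\|)$. For a weight $\omega\in\cW$ there are, by definition, constants $\eta,C_0>0$ such that
\begin{equation}\label{W}
\|K_z\|\,\|K_\zeta\|\leq C_0|K(\zeta,z)|\quad\text{and}\quad C_0^{-1}\tau(z)\leq\tau(\zeta)\leq C_0\tau(z)
\end{equation}
whenever $z,\zeta\in\Omega$ and $|z-\zeta|\leq\eta\tau(z)$. A lattice in $\cL_\omega$ is a sequence of discs $R_j=D(z_j,\delta\tau(z_j))$, $j\geq1$, such that, for some $B>1$ with $B\delta<\eta/4$ and some integer $N$,
\begin{itemize}
\item $\Omega=\bigcup_jR_j=\bigcup_jBR_j$;
\item each disc $BR_j$ meets at most $N$ of the discs $BR_i$.
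\end{itemize}
The definitions in \cite[Section 2.2]{EE} include further conditions, on the boundary behavior of $K$ and $\tau$ and on the geometry of the discs. We shall not use them.

Let $k_j=K_{z_j}/\|K_{z_j}\|$. For $\zeta\in BR_j$, \eqref{W} and the Cauchy--Schwarz inequality show that $|k_j(\zeta)|\omega(\zeta)$ is comparable to $\|K_\zeta\|\omega(\zeta)=1/\tau(\zeta)$, hence to $1/\tau(z_j)$. So there is $\kappa\geq1$, independent of $j$, with
\begin{equation}\label{kernel}
\frac{1}{\kappa A(R_j)}\leq|k_j|^2\omega^2\leq\frac{\kappa}{A(R_j)}\qquad\text{on }BR_j.
\end{equation}
We set $b=(1+B)/2>1$ and $L=N\kappa/(b-1)^2$.

\begin{lem}\label{key}
If $f\in\cA^2_\omega$ vanishes to order at least $m_j\geq0$ at $z_j$ for every $j$, then
$$
\sum_j b^{2m_j}\sup_{R_j}|f/k_j|^2\leq L\|f\|^2 .
$$
\end{lem}

\begin{proof}
By \eqref{kernel}, $g=f/k_j$ is holomorphic on $BR_j$. Let $r$ be the radius of $R_j$. For $\zeta\in bR_j$, the disc $D(\zeta,(b-1)r)$ lies in $BR_j$. The Schwarz lemma on $bR_j$, the mean value inequality on these discs, and \eqref{kernel} give in turn
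$$
b^{2m_j}\sup_{R_j}|g|^2\leq\sup_{bR_j}|g|^2\leq\frac{1}{(b-1)^2A(R_j)}\int_{BR_j}|g|^2\,dA\leq\frac{\kappa}{(b-1)^2}\int_{BR_j}|f|^2\omega^2\,dA .
$$
Now sum over $j$, noting that no point lies in more than $N$ of the discs $BR_j$.
\end{proof}

Since $\langle f,k_j\rangle=f(z_j)/k_j(z_j)$, the case $m_j\equiv0$ contains the Bessel inequality
\begin{equation}\label{bessel}
\sum_j|\langle f,k_j\rangle|^2\leq L\|f\|^2,\qquad f\in\cA^2_\omega .
\end{equation}

\section{Estimates of the eigenvalues of $T_\mu$}\label{Eig}

Let $T_\mu$ be compact, and write $\lambda_n=\lambda_n(T_\mu)$, $a_n=a_n(\mu)$. By \eqref{bessel}, $k_j\to0$ weakly, so that $\mu(R_j)/A(R_j)\leq\kappa\langle T_\mu k_j,k_j\rangle\to0$. We may therefore relabel the discs so that $a_j=\mu(R_j)/A(R_j)$. (If infinitely many discs have positive mass, we first discard those of mass zero. The others still cover $\mu$-almost all of $\Omega$.) Integrating \eqref{kernel}, we get
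\begin{equation}\label{mass}
\frac{a_j}{\kappa}\leq\int_{R_j}|k_j|^2\omega^2\,d\mu\leq\kappa a_j .
\end{equation}

\subsection{Upper estimate}

\begin{proof}[Proof of \eqref{upper}]
Let $m_j\geq0$ be integers with $\sum_jm_j<n$. The functions that vanish to order at least $m_j$ at each $z_j$ form a closed subspace of codimension less than $n$. For $f$ in this subspace, \eqref{form}, \eqref{mass} and Lemma \ref{key} give
$$
\langle T_\mu f,f\rangle\leq\kappa\sum_ja_j\sup_{R_j}|f/k_j|^2\leq\kappa L\,\|f\|^2\sup_j b^{-2m_j}a_j .
$$
Hence, by \eqref{minmax},
\begin{equation}\label{zeros}
\lambda_n\leq\kappa L\sup_j b^{-2m_j}a_j .
\end{equation}
Take $m_j=\lfloor\frac12\sqrt{n/j}\rfloor$. This is allowed, because $m_j=0$ for $j\geq n$ and $\sum_{j\leq n}j^{-1/2}<2\sqrt n$. As $(a_j)$ decreases, the supremum in \eqref{zeros} may be restricted to $j\leq n$. For these $j$,
$$
b^{-2m_j}\leq b^{2-\sqrt{n/j}}\leq (j/n)^s\,\sup_{x\geq1}x^sb^{2-\sqrt x},
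$$
and the last supremum is finite.
\end{proof}

\subsection{Lower estimate}

\begin{proof}[Proof of \eqref{lower}]
Let $M=\lceil4L^2\rceil$. Choose a subspace $F$ realizing the minimum in \eqref{minmax} for $\lambda_{\lceil n/M\rceil}$; its codimension $d$ is less than $n/M$. Let $P$ be the orthogonal projection onto $F^\perp$ and let $e_1,\dots,e_d$ be an orthonormal basis of $F^\perp$. By \eqref{bessel},
$$
\sum_{j=1}^n\|Pk_j\|^2=\sum_{i=1}^d\sum_{j=1}^n|\langle e_i,k_j\rangle|^2\leq Ld\leq\frac{n}{4L}.
$$
Thus $L\|Pk_j\|^2\leq1/4$ for some $j\leq n$. Lemma \ref{key}, applied to $Pk_j$ with no zeros prescribed, shows that $|Pk_j|\leq|k_j|/2$ on $R_j$. So the function $f=k_j-Pk_j\in F$ satisfies $\|f\|\leq1$ and $|f|\geq|k_j|/2$ on $R_j$. By \eqref{form} and \eqref{mass},
\[
\lambda_{\lceil n/M\rceil}\geq\langle T_\mu f,f\rangle\geq\frac14\int_{R_j}|k_j|^2\omega^2\,d\mu\geq\frac{a_j}{4\kappa}\geq\frac{a_n}{4\kappa}.\qedhere
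\]
\end{proof}

This completes the proof of Theorem B.

\subsection{Proof of Theorem A}
The assumption on $\rho$ is used in the form
$$
\frac{(j/n)^\beta}{\rho(j)}\leq\frac1{\rho(n)},\qquad 1\leq j\leq n .
$$

(i) If $a_n\lesssim1/\rho(n)$, then \eqref{upper} with $s=\beta$ gives $\lambda_n\lesssim1/\rho(n)$. If $\lambda_n\lesssim1/\rho(n)$, then \eqref{lower} gives $a_n\lesssim1/\rho(\lceil n/M\rceil)\leq M^\beta/\rho(n)$.

(ii) By (i), either condition implies that both sequences are $O(1/\rho(n))$, so only the lower bounds remain. If $a_n\asymp1/\rho(n)$, then \eqref{lower} gives
$$
\lambda_n\gtrsim a_{Mn}\gtrsim1/\rho(Mn)\geq M^{-\beta}/\rho(n).
$$

Conversely, let $\lambda_n\asymp1/\rho(n)$. For an integer $Q\geq1$, apply \eqref{upper} to $\lambda_{Qn}$ with $s=\beta+1$. The terms with $n<j\leq Qn$ are at most $a_n$. For $j\leq n$, the bound $a_j\lesssim1/\rho(j)$ gives
$$
\Big(\frac{j}{Qn}\Big)^{\beta+1}a_j\lesssim\frac1Q\Big(\frac{j}{Qn}\Big)^{\beta}\frac1{\rho(j)}\leq\frac{1}{Q\rho(Qn)} .
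$$
Hence there is a constant $C_1$, independent of $n$ and $Q$, such that
$$
\frac1{\rho(Qn)}\leq C_1\max\Big\{a_n,\ \frac1{Q\rho(Qn)}\Big\}.
$$
Fix $Q>C_1$. The maximum must then be $a_n$, and so $C_1a_n\geq1/\rho(Qn)\geq Q^{-\beta}/\rho(n)$. \qed

\section{Concluding remarks}\label{Rem}

\subsection{Trace estimates}
The trace estimates on which \cite{EE} is built can now be deduced from the eigenvalue estimates, with no convexity or concavity assumption.

\begin{cor}\label{trace}
In the setting of Theorem B, let $C=\kappa\max(4,L)$. For every increasing function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$,
$$
\frac1M\sum_{j\geq1}h\big(a_j(\mu)/C\big)\leq\sum_{n\geq1}h\big(\lambda_n(T_\mu)\big)\leq\sum_{j\geq1}\sum_{m\geq0}h\big(Cb^{-2m}a_j(\mu)\big).
$$
\end{cor}

\begin{proof}
The left inequality follows from \eqref{lower}, since $\lceil n/M\rceil$ takes each value $M$ times. For the right one, let $(c_n)$ be the decreasing rearrangement of the family $(b^{-2m}a_j)_{j\geq1,\,m\geq0}$. Given $n$, let $m_j$ be the number of $m\geq0$ with $b^{-2m}a_j>c_n$. Then $\sum_jm_j<n$ and $b^{-2m_j}a_j\leq c_n$ for every $j$. So \eqref{zeros} gives $\lambda_n\leq Cc_n$. Apply $h$ and sum over $n$.
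\end{proof}

If $h(t)/t^p$ is increasing for some $p>0$, the sum over $m$ is at most $(1-b^{-2p})^{-1}h(Ca_j)$. For convex $h$ this holds with $p=1$, and the constant factors can be moved inside $h$. For concave $h$ they can be moved outside. This gives \cite[Theorems 4.1 and 4.2]{EE}. The choice $h(t)=t^p$ gives Luecking's criterion for all $p>0$ and all $\omega\in\cW$.

\subsection{Remarks on Theorem B}
\begin{enumerate}
\item One cannot take $M=1$ in \eqref{lower}. Since $\Omega$ is connected, some point lies in two discs of the lattice. For the unit mass at that point, $a_2>0$ while $T_\mu$ has rank one.
\item The maximum in \eqref{upper} cannot be replaced by $a_{\lceil\varepsilon n\rceil}$ for any $\varepsilon>0$. If $\mu$ is area measure on $R_1$, then only finitely many $a_n$ are nonzero. But $T_\mu$ is compact and injective, so all its eigenvalues are positive.
\end{enumerate}

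\end{document}
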